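\documentclass[11pt,a4paper,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{paralist}
\usepackage{hyperref}

\newcommand{\cB}{{\mathcal B}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\dl}{\underline{d}}
\newcommand{\du}{\overline{d}}
\newcommand{\Per}{{\sf Per}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{$\cB$-free Toeplitz sequences of positive entropy\\ via Chebyshev's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Keller showed that the indicator function $\eta$ of the $\cB$-free integers can be an irregular Toeplitz sequence whose orbit closure has positive entropy, both with and without the existence of a density for the set of multiples of $\cB$. We give a short, self-contained proof. One application of Chebyshev's inequality yields periodic sets which keep the set of multiples sparse and, at the same time, force the Toeplitz property. Entropy is produced by copying initial segments of a normal sequence into $\eta$.
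\end{abstract}

\section{Introduction}

Given $\cB\subseteq\N\setminus\{1\}$, write $\cM_\cB:=\bigcup_{b\in\cB}b\Z$ and $\eta:=1_{\Z\setminus\cM_\cB}\in\{0,1\}^\Z$. Let $d$, $\dl$ and $\du$ be the density, lower density and upper density along the intervals $[1,N]$. Besicovitch \cite{Besicovitch} discovered that $d(\cM_\cB)$ need not exist; when it does, $\cB$ is called a \emph{Besicovitch set}. The set $\cB$ is \emph{primitive} if none of its elements divides another.

Let $X_\eta$ be the orbit closure of $\eta$ under the left shift $S$. A point $x\in\{0,1\}^\Z$ is \emph{generic} for a measure if the averages $\frac1N\sum_{n=1}^N\delta_{S^nx}$ converge weakly to it, and \emph{quasi-generic} if they do so along a subsequence. For $x=\eta$ these averages have one and the same limit along all subsequences that realize $\dl(\cM_\cB)$ \cite[Thm.~4.1]{DKKL}. This limit is the \emph{Mirsky measure}. In particular, $\eta$ is generic for it whenever $\cB$ is a Besicovitch set.

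The Mirsky measure has entropy zero. Keller \cite[Thm.~1]{Keller} proved that $X_\eta$ can carry measures of positive entropy even when $\eta$ is a Toeplitz sequence. The purpose of this note is to give a simpler proof of his theorem, which we state with explicit bounds. Entropy is measured in bits, and $\Phi(s):=-s\log_2s-(1-s)\log_2(1-s)$.

\begin{theorem}\label{theo:main}
For each $\varepsilon\in(0,\frac16)$ there is a primitive set $\cB\subseteq\N\setminus\{1\}$ such that:
\begin{compactenum}[i)]
\item $\eta$ is a Toeplitz sequence, and it is irregular.
\item Some invariant measure $\nu$ on $X_\eta$ has entropy $h_\nu(S)\geqslant1-\Phi(\varepsilon)>0$.
\item Either one of the following can be prescribed in addition:
\begin{compactenum}[(a)]
\item $\cB$ is not a Besicovitch set, and $\eta$ is quasi-generic for a measure of entropy at least $\frac12(1-\Phi(\varepsilon))$.
\item $\cB$ is a Besicovitch set, and $\eta$ is generic for the Mirsky measure.
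\end{compactenum}
\end{compactenum}
\end{theorem}

\begin{remark}
For $p\in\N$ let $\Per_p(\eta)$ be the set of those $n\in\Z$ for which $\eta$ is constant on $n+p\Z$. The sequence $\eta$ is \emph{Toeplitz} if these sets cover $\Z$, and it is \emph{irregular} if moreover $\sup_pd(\Per_p(\eta))<1$.
\end{remark}

The outline of the construction is Keller's, and goes back to Besicovitch. One chooses $\cB$ inside widely spaced intervals $(T_k,T_k+L_k]$, on which $\eta$ approximates words of high entropy, with $L_k=T_k$ for (a) and $\sum_kL_k/T_k<\infty$ for (b). To carry this out, \cite{Keller} uses three tools. The first is Erd\H{o}s' theorem \cite{Erdos} that $d(\cM_{[T,2T)})\to0$. The second is the arithmetic characterization of $\cB$-free Toeplitz sequences from \cite[Thm.~B]{KKL}, which is met by an additional sieve involving a set of primes for every positive integer. The third is an estimate for the empirical entropies of perturbed words, obtained from Kolmogorov complexity.

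None of the three is needed here. Lemma~\ref{lemma:A} replaces the first two at once: the sets it provides are periodic, closed under taking multiples, and free of small nonzero integers, so the Toeplitz property can be read off from the definition. The third is replaced by a comparison with the Bernoulli measure. We do not revisit the separate, uniquely ergodic example of \cite[Thm.~2]{Keller}. For recent applications of Keller's non-Besicovitch example see \cite{DKK}.

The techniques in the two lemmas below are known. Lemma~\ref{lemma:A} adapts Erd\H{o}s' count of prime factors \cite{Erdos}, with Tur\'an's variance argument \cite{Turan}, to a fixed finite set of primes. Closely related sets were used by Kurlberg, Lagarias and Pomerance \cite{KLP} to find dense product-free sets, and by Bettin, Koukoulopoulos and Sanna \cite[Thm.~2]{BKS} to find dense sets with sparse product set. Lemma~\ref{lemma:entropy} is an instance of the continuity of entropy in Ornstein's $\bar d$-metric, see \cite[Sec.~I.9]{Shields}.

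Section~\ref{sec:primes} contains the arithmetic and Section~\ref{sec:construction} the construction of $\cB$. Theorem~\ref{theo:main} is deduced in Section~\ref{sec:entropy}. All intervals in these sections are intervals of integers.

\section{Integers with many prime factors}\label{sec:primes}

\begin{lemma}\label{lemma:A}
For each $t\in\N$ there is a periodic set $A\subseteq\Z$ such that
\begin{compactenum}[a)]
\item $A$ contains all multiples of its elements, and no $n$ with $0<|n|\leqslant t$,
\item $d(\Z\setminus A)\leqslant1/t$,
\item $d(\cM_J)\leqslant3/t$ for all $T\in\N$ and all $J\subseteq A\cap(T,2T]$.
\end{compactenum}
\end{lemma}

\begin{proof}
Since the sum of the reciprocals of the primes diverges, there is a finite set $P$ of primes larger than $t$ with $m:=\sum_{p\in P}1/p\geqslant9t$. Put $\omega(n):=\card\{p\in P:p\mid n\}$ and
\[
A:=\{n\in\Z:\omega(n)>2m/3\},\qquad E:=\{n\in\Z:|\omega(n)-m|\geqslant m/3\}.
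\]
Both sets are periodic, and a) is clear. If $n$ is uniformly distributed modulo $\prod_{p\in P}p$, the events $p\mid n$ are independent, so $\omega$ has mean $m$ and variance at most $m$. Chebyshev's inequality gives $d(E)\leqslant9/m\leqslant1/t$. As $\Z\setminus A\subseteq E$, this proves b).

For c), let $b\in J$ and $q\in\Z\setminus E$. Either some $p\in P$ divides both $b$ and $q$, in which case $p^2\mid bq$, or else $\omega(bq)=\omega(b)+\omega(q)>4m/3$, in which case $bq\in E$. Therefore
\[
\cM_J\subseteq\bigcup_{b\in J}bE\ \cup\ \bigcup_{p\in P}p^2\Z\ \cup\ E .
\]
Each of the three parts has density at most $1/t$, because $d(bE)=d(E)/b$, $\sum_{b\in J}1/b\leqslant1$ and $\sum_{n>t}n^{-2}\leqslant1/t$.
\end{proof}

\section{$\cB$-free Toeplitz sequences that imitate a given sequence}\label{sec:construction}

\begin{proposition}\label{prop:imitate}
Let $\varepsilon>0$, $x\in\{0,1\}^\Z$ and $r_1,r_2,\ldots\in\N$. There are positive integers $L_1<L_2<\cdots$ and a primitive set $\cB\subseteq\bigcup_{k\geqslant1}I_k$, where $T_k:=r_kL_k$ and $I_k:=(T_k,T_k+L_k]$, such that
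\begin{compactenum}[a)]
\item $\card(\cM_\cB\cap[1,T_k])\leqslant\varepsilon T_k$ for all $k$,
\item $\card\{n\in I_k:\eta_n\neq x_{n-T_k}\}\leqslant\varepsilon L_k$ for all $k$,
\item $\eta$ is a Toeplitz sequence.
\end{compactenum}
\end{proposition}

\begin{proof}
Fix $t_1,t_2,\ldots\in\N$ with $\sum_k4/t_k\leqslant\varepsilon$, and let $A_k$ be the set that Lemma~\ref{lemma:A} provides for $t_k$. Put $T_0:=1$. Suppose that numbers $T_j$ and sets $\cB_j\subseteq A_j\cap(T_j,2T_j]$ have been chosen for $1\leqslant j<k$. By Lemma~\ref{lemma:A}b) and c), the set
\[
C_k:=\bigcup_{j\leqslant k}(\Z\setminus A_j)\ \cup\ \bigcup_{j<k}\cM_{\cB_j}
\]
has density at most $\varepsilon$. Let $L_k\geqslant2T_{k-1}$ be a common period of the finitely many sets in this union. This determines $T_k$ and $I_k$, and we define
\[
\cB_k:=\{n\in I_k\setminus C_k:\ x_{n-T_k}=0\}\subseteq A_k\cap(T_k,2T_k].
\]
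Finally let $\cB:=\bigcup_k\cB_k$. Note that $T_k\geqslant2T_{k-1}$, so the intervals $I_k$ are disjoint.

a)\; For $j\geqslant k$ all elements of $\cB_j$ exceed $T_k$. Hence $\cM_\cB\cap[1,T_k]\subseteq C_k$, and a) follows because $T_k$ is a period of $C_k$.

b)\; Let $n\in I_k\setminus C_k$. No element of $\cB_j$ with $j<k$ divides $n$, and all other elements of $\cB$ exceed $T_k\geqslant n/2$. So the only possible divisor of $n$ in $\cB$ is $n$ itself. This shows that $\cB$ is primitive and that $\eta_n=x_{n-T_k}$. As $L_k$ is a period of $C_k$, we have $\card(I_k\cap C_k)\leqslant\varepsilon L_k$, which gives b).

c)\; If $\eta_n=0$, then some $b\in\cB$ divides $n$, and $\eta$ vanishes on $n+b\Z$. Now let $\eta_n=1$. We may assume $n\neq0$, since $\eta_0=1$ means that $\cB$ is empty and $\eta$ is constant. Choose $k$ with $t_k\geqslant|n|$. Then $n$ lies outside the set
\[
A_k\cup\bigcup_{j<k}\cM_{\cB_j},
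\]
and so does all of $n+L_k\Z$, because this set has period $L_k$. But this set contains $\cM_\cB$: for $j\geqslant k$ we have $\cB_j\subseteq\Z\setminus C_j\subseteq A_k$, whence $\cM_{\cB_j}\subseteq A_k$ by Lemma~\ref{lemma:A}a). Thus $\eta=1$ on $n+L_k\Z$.
\end{proof}

\section{Entropy and the proof of Theorem~\ref{theo:main}}\label{sec:entropy}

Let $\varepsilon\in(0,\frac16)$, and let $x$ be a normal sequence, that is, a generic point for the $(\frac12,\frac12)$-Bernoulli measure $\beta$. Apply Proposition~\ref{prop:imitate} with $r_k=1$ for alternative (a), and with $r_k=2^k$ for alternative (b). By compactness there is a sequence of indices $k$ along which the weak limit
\[
\lambda:=\lim_k\frac1{L_k}\sum_{n=1}^{L_k}\delta_{(S^nx,\,S^{T_k+n}\eta)}
\]
exists. Since $L_k\to\infty$, the measure $\lambda$ is invariant under $S\times S$. Its first marginal is $\beta$, and its second marginal $\nu$ is an invariant measure on $X_\eta$.

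\begin{lemma}\label{lemma:entropy}
$h_\nu(S)\geqslant1-\Phi(\varepsilon)$.
\end{lemma}

\begin{proof}
Let $(U,V)$ be a pair of random sequences with law $\lambda$, and put $D_i:=|U_i-V_i|$. By Proposition~\ref{prop:imitate}b), the open and closed event $\{D_0=1\}$ has probability at most $\varepsilon$. By invariance the same holds for every $D_i$, so its Shannon entropy satisfies $H(D_i)\leqslant\Phi(\varepsilon)$. As $V_i$ and $D_i$ determine $U_i$,
\[
N=H(U_1,\dots,U_N)\leqslant H(V_1,\dots,V_N)+\sum_{i=1}^NH(D_i)\leqslant H(V_1,\dots,V_N)+N\Phi(\varepsilon).
\]
Divide by $N$ and let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
(ii)\; This is Lemma~\ref{lemma:entropy}.

(i)\; By Proposition~\ref{prop:imitate}c), $\eta$ is Toeplitz. Let $p\in\N$ and $\theta:=d(\Per_p(\eta))$. A block of length $Np$ in $\eta$ is determined by its position modulo $p$ and by its $(1-\theta)Np$ entries outside $\Per_p(\eta)$. So $X_\eta$ has at most $p\,2^{(1-\theta)Np}$ blocks of this length, and $h_\nu(S)\leqslant1-\theta$. By (ii), $\theta\leqslant\Phi(\varepsilon)<1$ for every $p$, so $\eta$ is irregular.

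(iii)(a)\; Here $T_k=L_k$ and $I_k=(T_k,2T_k]$. There are $(\frac12+o(1))T_k$ zeros among $x_1,\dots,x_{T_k}$, so Proposition~\ref{prop:imitate}b) and a) give
\[
\du(\cM_\cB)\geqslant\tfrac12\left(\tfrac12-\varepsilon\right)>\varepsilon\geqslant\dl(\cM_\cB).
\]
Hence $\cB$ is not a Besicovitch set. Refine the sequence of indices defining $\lambda$ so that $\frac1{T_k}\sum_{n=1}^{T_k}\delta_{S^n\eta}$ converges as well, say to $\nu'$. Then $\frac1{2T_k}\sum_{n=1}^{2T_k}\delta_{S^n\eta}$ converges to $\frac12(\nu'+\nu)$. So $\eta$ is quasi-generic for this measure, whose entropy is at least $\frac12h_\nu(S)$ by concavity of entropy.

(iii)(b)\; Here $\sum_{b\in\cB}1/b\leqslant\sum_kL_k/T_k=\sum_k2^{-k}<\infty$. The set $\cM_\cB$ differs from the periodic set $\cM_{\cB\cap[1,K]}$ by a set of upper density at most $\sum_{b\in\cB,\,b>K}1/b$, which tends to $0$ as $K\to\infty$. Therefore $d(\cM_\cB)$ exists, and $\eta$ is generic for the Mirsky measure.
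\end{proof}

\end{document}
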